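# The Kohler-Jobin inequality in sharp quantitative form, for the fractional and the classical Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<s\le1$. We prove that balls minimize every subcritical Poincaré–Sobolev constant of $(-\Delta)^s$, and in particular the first eigenvalue, among all open sets with given torsional rigidity. The deficit controls the square of a natural asymmetry, and for $N\ge2$ this exponent is optimal. For $s<1$, only the eigenvalue inequality was known, on bounded Lipschitz sets and without equality cases. For $s=1$, we lower the best known stability exponent from $4$ to $2$.

## 1. Introduction

Throughout, $0<s\le 1$ and $N>s$, which excludes only $N=s=1$. Let
$$\mathcal E(u,\varphi)=(2\pi)^{-N}\int|\xi|^{2s}\,\hat u\,\overline{\hat\varphi}\,d\xi,\qquad \mathcal E(u)=\mathcal E(u,u).$$
For an open set $\Omega\subset\mathbb R^N$, let $H^s_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s=H^s(\mathbb R^N)$. Put $2^*_s=2N/(N-2s)$ if $N>2s$, and $2_s^*=\infty$ otherwise. For $1\le q<2_s^*$ define
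$$S^\alpha_q(\Omega)=\inf_{0\ne\varphi\in C_c^\infty(\Omega)}\frac{\mathcal E(\varphi)-\alpha\|\varphi\|_2^2}{\|\varphi\|_q^2},\qquad S_q=S_q^0 .$$
Then $\lambda=S_2$ is the first eigenvalue and $T=1/S_1$ is the torsional rigidity, with $T(\emptyset)=0$. For $\alpha<\lambda(\Omega)$, $Q_\alpha=1/S_1^\alpha$ is the generalized torsional rigidity used in [3].

We write $G_\Omega^\alpha$ for the inverse of $(-\Delta)^s-\alpha$ on $H_0^s(\Omega)$, and $G_\Omega=G^0_\Omega$. The torsion function is $v_\Omega=G_\Omega1$. The ball of radius $r$ centred at $0$ is $B_r$, and $f^*$ is the Schwarz rearrangement of $f$.

### Previous results

For $s=1$, Kohler-Jobin [13] proved that $\lambda(\Omega)\ge\lambda(B)$ when $B$ is a ball with $T(B)=T(\Omega)$. Brasco [4] treated all the constants $S_q$ and the $p$-Laplacian. The best known stability estimate is due to Amato, Barbato, Cristoforoni, Masiello, Nitsch, Trombetti and Villone [2, Theorem 1.2]. For bounded domains it reads
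$$\frac{\lambda(\Omega)}{\lambda(B)}-1\ge c\,\mathcal R(\Omega)^4,\qquad 
\mathcal R(\Omega):=\inf_x\frac{\|G_\Omega-G_{B+x}\|_{L^\infty\to L^2}}{T(\Omega)^{\frac{N+4}{2(N+2)}}}.\tag{1.1}$$
They obtain the same exponent $4$ for the $\gamma$-distance, and show that the Fraenkel asymmetry cannot be controlled.

For $s<1$, Brandolini, de Bonis, Ferone, Piscitelli and Volzone [3, Theorem 5.2] proved that $Q_\alpha(\Omega)=Q_\alpha(B)$ implies $\lambda(\Omega)\ge\lambda(B)$, for bounded Lipschitz $\Omega$. They left the equality case open.

At fixed *volume*, quadratic stability is known. For $s=1$ it is due to Brasco, De Philippis and Velichkov [6], and with a computable constant to Guerra, Machado and Ramos [12]. For $s<1$ it is due to Goldman, Novaga and Ruffini [11], who improved on [5].

### New results

In the definition of the Fraenkel asymmetry, we replace volume by torsion:
$$\mathcal A(\Omega)=\inf\Big\{1-\frac{T(\Omega\cap B')}{T(\Omega)}:\ B'\text{ a ball},\ T(B')=T(\Omega)\Big\}.$$
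This quantity controls more familiar distances. For each such ball $B'$ (see §2),
$$\max\Big\{\frac{|B'\setminus\Omega|}{|B'|},\ \frac{\|v_\Omega-v_{B'}\|_1}{2T(\Omega)}\Big\}\le 1-\frac{T(\Omega\cap B')}{T(\Omega)}.\tag{1.2}$$

**Theorem 1.** *Let $\Omega$ be any open set with $0<T(\Omega)<\infty$, and let $B$ be a ball with $T(B)=T(\Omega)$. Let $1<q<2^*_s$ and $\delta_q=S_q(\Omega)/S_q(B)-1$. There is $c=c(N,s,q)>0$ such that:*

*(a) $\delta_q\ge c\,\mathcal A(\Omega)^2$.*

*(b) $\delta_q=0$ if and only if, after a translation, $\Omega\subset B$ and $H_0^s(\Omega)=H^s_0(B)$. That is, $\Omega$ is a ball minus a set of zero capacity.*

*(c) If $s=1$, then also $\delta_q\ge c\,\mathcal R(\Omega)^2$.*

*(d) If $N\ge2$, the exponent $2$ in (a) and (c) cannot be lowered.*

Part (a) is the case $\alpha=0$ of the next theorem, after scaling. The first assertion of that theorem is a Talenti-type comparison with the ball of equal torsion, which is smaller than the ball of equal volume.

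**Theorem 2.** *Let $B=B_1$, $0<T(\Omega)<\infty$ and $0\le\alpha<\min\{\lambda(\Omega),\lambda(B)\}$. Assume $Q_\alpha(\Omega)=Q_\alpha(B)$.*

*(a) For all $0\le f\in L^2(\mathbb R^N)$ and $\rho>0$,*
$$\int_{B_\rho}\big(G^\alpha_Bf^*-(G_\Omega^\alpha f)^*\big)\ \ge\ c(N,s,\alpha)\,\mathcal A(\Omega)^2\,\rho^N(1-\rho^2)_+^s\int_Bf^* .$$

*(b) For $1<q<2^*_s$,*
$$S_q^\alpha(\Omega)\ge\big(1+c(N,s,q,\alpha)\,\mathcal A(\Omega)^2\big)\,S_q^\alpha(B).$$
*Moreover, $S_q^\alpha(\Omega)=S_q^\alpha(B)$ exactly for the sets in Theorem 1(b).*

Since $S_2^\alpha=\lambda-\alpha$, the case $q=2$ adds a quadratic remainder to [3, Theorem 5.2]. The range $\alpha<0$ of that theorem is weaker than the case $\alpha=0$, because the comparison radius decreases in $\alpha$ [3, Proposition 5.1]. For $f=1$, the comparison in (a) without remainder is [3, Theorem 5.1].

Our estimates also contain the sharp fixed-volume inequalities of [6, 11, 12], as we show in §7.

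The proof rests on a formula that expresses averages over balls through the torsion functions of concentric balls (§2). This gives the qualitative comparison (§3). It also gives a linear functional $\mathcal D$ which, applied to $v_B-v_\Omega$, dominates $\mathcal A^2$ (§4). The main step (§5) shows that, after a translation, rearranging $v_\Omega$ decreases this functional by at most a constant factor. We use no compactness argument and no quantitative isoperimetric inequality.

## 2. Preliminaries

"Radially decreasing" means nonnegative, radial and nonincreasing in $|x|$. For such $\psi$, we write $\psi(r)$ for its value at $|x|=r$. Convolutions of such functions are again radially decreasing.

We use the Hardy–Littlewood and Riesz rearrangement inequalities, and the identity $\int_{B_\rho}u^*=\sup_{|E|=|B_\rho|}\int_Eu$ for $u\ge0$ [14]. We also use the Pólya–Szegő inequality $\mathcal E(u^*)\le\mathcal E(u)$ [1].

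The layer-cake formula gives the following fact.

**(LC)** Let $\psi$ be radially decreasing and vanish at infinity, with $\psi e\in L^1$. Suppose $\int_{B_\rho}e\ge0$ for all $\rho$. Then $\int\psi e\geq0$. If also $\int_{B_\rho}e\ge\delta$ for $r_1\le\rho\le\frac12$, then $\int\psi e\ge\delta\,(\psi(r_1)-\psi(\frac12))$.

Recall that $\mathcal E(u_+)\le\mathcal E(u)$ and $\mathcal E(|u|)\le\mathcal E(u)$. Also,
$$0\le u_i\in H_0^s(U_i)\ \ (i=1,2)\quad\Longrightarrow\quad u_1\wedge u_2\in H^s_0(U_1\cap U_2).\tag{2.1}$$
Indeed, approximate $u_i$ by $\varphi_{i,n}\in C_c^\infty(U_i)$. The functions $(\varphi_{1,n}\wedge\varphi_{2,n})_+$ have compact support in $U_1\cap U_2$, are bounded in $H^s$, and converge to $u_1\wedge u_2$ in $L^2$.

Suppose $T(\Omega)<\infty$. Nash's inequality $\|u\|_2^{2+4s/N}\le C\mathcal E(u)\|u\|_1^{4s/N}$ gives $\lambda(\Omega)>0$. Hence $\mathcal E^{1/2}$ is an equivalent norm on $H_0^s(\Omega)$, and this space embeds in $L^q$ for $1\le q<2^*_s$.

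The operator $G_\Omega$ is therefore defined and symmetric on $L^2+L^\infty$, and its norm on $L^2$ is $1/\lambda(\Omega)$. The weak maximum principle gives $0\le G_Uf\le G_\Omega f$ for $f\ge0$ and $U\subset\Omega$. For $0\le\alpha<\lambda(\Omega)$,
$$G^\alpha_\Omega=\sum_{j\ge0}\alpha^jG_\Omega^{j+1},\qquad Q_\alpha(\Omega)=\int G_\Omega^\alpha1.\tag{2.2}$$

If $U=\Omega\cap B'$ and $|f|\le1$, the maximum principle gives
$$|G_\Omega f-G_{B'}f|\le(v_\Omega-v_U)+(v_{B'}-v_U).\tag{2.3}$$
Together with the Saint-Venant inequality $T(U)/T(B')\le(|U|/|B'|)^{1+2s/N}$, which follows from Pólya–Szegő, this proves (1.2).

**Lemma 2.1.** *Let $T(\Omega)<\infty$.*

*(a) If $0\le f\in L^2+L^\infty$ and $0\le\varphi\in H^s\cap L^1$, then $\mathcal E(G_\Omega f,\varphi)\le\int f\varphi$.*

*(b) If $V$ is a ball and $0\le\varphi\in H^s_0(V)$, then $\mathcal E(v_\Omega-v_{\Omega\cap V},\varphi)\le0$. In particular, $\mathcal E(v_\Omega,v_V)\le T(\Omega\cap V)$.*

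*Proof.* (a) The function $u=G_\Omega f$ minimizes $I(g)=\frac12\mathcal E(g)-\int fg$ on $H_0^s(\Omega)$. For $t>0$, we have $(u-t\varphi)_+\in H_0^s(\Omega)$ by (2.1). So
$$I(u)\le I((u-t\varphi)_+)\le I(u-t\varphi).$$
Expand and let $t\downarrow0$.

(b) The function $g=v_\Omega-v_{\Omega\cap V}\ge0$ is $\mathcal E$-orthogonal to $H_0^s(\Omega\cap V)$. This space contains $g\wedge t\varphi$, by (2.1). Hence
$$\mathcal E(g)\le\mathcal E(g-g\wedge t\varphi)=\mathcal E((g-t\varphi)_+)\le\mathcal E(g-t\varphi).$$
Expand and let $t\downarrow0$. For the last claim take $\varphi=v_V$. ∎

The next lemma is a weak form of the inequalities of Talenti [15] and Ferone–Volzone [8]. The proof follows Lieb's heat-kernel proof of the Pólya–Szegő inequality [14].

**Lemma 2.2.** *Let $T(\Omega)<\infty$ and $0\le\alpha<\lambda(\Omega)$. Let $u=G_\Omega^\alpha f$, where $0\le f\in L^2$ or $f=f^*=1$. For every radially decreasing $\zeta\in H^s\cap L^1$,*
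$$\mathcal E(u^*,\zeta)\le\int(f^*+\alpha u^*)\zeta .$$

*Proof.* The kernel $p_t$ of $e^{-t(-\Delta)^s}$ is a mixture of Gaussians, hence a radially decreasing probability density. Let $|E|=|B_\rho|$. Since $u=G_\Omega(f+\alpha u)$, Lemma 2.1(a) gives
$$-\frac d{dt}\int u\,(p_t*1_E)=\mathcal E(u,p_t*1_E)\le\int(f+\alpha u)(p_t*1_E).$$
Integrate in time, apply Riesz's inequality, and take the supremum over $E$. For $\zeta=1_{B_\rho}$ this yields
$$\int u^*(\zeta-p_t*\zeta)\le\int_0^t\!\!\int(f^*+\alpha u^*)(p_\sigma*\zeta)\,dx\,d\sigma .$$
The layer-cake formula extends this to the given $\zeta$. Divide by $t$ and let $t\downarrow0$. ∎

The torsion function of $B_r$ is [10]
$$v_r:=v_{B_r}=\kappa\,(r^2-|x|^2)_+^s,\qquad\kappa=\frac{\Gamma(N/2)}{4^s\,\Gamma(1+s)\,\Gamma(N/2+s)}.$$
Define
$$\Pi(\rho,r)=b\,\rho^Nr^{-N-1}\Big(1-\frac{\rho^2}{r^2}\Big)^{s-1}1_{\{r>\rho\}},\qquad b=\frac{2\,\Gamma(N/2+s)}{\Gamma(N/2)\Gamma(s)}.$$
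The substitution $\theta=\rho/r$ shows that $\int_0^\infty\Pi(\rho,r)\,dr=1$.

**Lemma 2.3.** *For $e\in H^s$ we have $|\mathcal E(v_r,e)|\le Cr^{(N+s)/2}\|e\|_{H^s}$, and for every $\rho>0$,*
$$\int_{B_\rho}e=\int_0^\infty\mathcal E(v_r,e)\,\Pi(\rho,r)\,dr.\tag{2.4}$$

*Proof.* Write $t=|\xi|$ and $\nu=N/2+s$. The classical Fourier transforms are
$$\hat v_r=(2\pi)^{N/2}\kappa\,2^s\Gamma(s+1)(r/t)^\nu J_\nu(rt),\qquad\hat 1_{B_\rho}=(2\pi)^{N/2}(\rho/t)^{N/2}J_{N/2}(\rho t).$$
Sonine's formula [16, §13.47] states that
$$\int_\rho^\infty r^{1-\nu}(r^2-\rho^2)^{s-1}J_\nu(rt)\,dr=2^{s-1}\Gamma(s)\,t^{-s}\rho^{s-\nu}J_{\nu-s}(\rho t).$$
Since $b\kappa\,2^{2s-1}\Gamma(s)\Gamma(s+1)=1$, it gives $\int t^{2s}\hat v_r\,\Pi(\rho,r)\,dr=\hat1_{B_\rho}$.

The bound $J_\nu(z)^2\le Cz^{-s}$ gives
$$\int\frac{|\xi|^{4s}|\hat v_r|^2}{1+|\xi|^{2s}}\,d\xi\le Cr^{N+s}\int_0^\infty\frac{t^{s-1}}{1+t^{2s}}\,dt .$$
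Hence $\int|\xi|^{2s}|\hat v_r||\hat e|\le Cr^{(N+s)/2}\|e\|_{H^s}$. As $s<N$, we have $\int r^{(N+s)/2}\,\Pi(\rho,r)\,dr=C\rho^{(N+s)/2}<\infty$. The theorems of Fubini and Plancherel now give (2.4). ∎

From now on $B=B_1$. Let $\mathcal K$ be the cone of bounded, compactly supported, radially decreasing functions. For $\psi\in\mathcal K$, let $\rho(t)$ be the radius of $\{\psi>t\}$, and put
$$\Pi_\psi(r)=\int_0^{\|\psi\|_\infty}\Pi(\rho(t),r)\,dt,\qquad P\psi=\int_0^1v_r\,\Pi_\psi(r)\,dr,\qquad\Lambda(\psi)=\int_1^\infty\Pi_\psi(r)\,dr.$$
Then $P\psi\in\mathcal K\cap H_0^s(B)$. Integrating (2.4) over the levels of $\psi$ gives
$$\int\psi e=\mathcal E(P\psi,e)+\int_1^\infty\mathcal E(v_r,e)\,\Pi_\psi(r)\,dr.\tag{2.5}$$
If $e\in H^s_0(B)$ and $r\ge1$, then $\mathcal E(v_r,e)=\int e=\mathcal E(v_1,e)$. Also $\int_1^\infty\Pi(\rho,r)\,dr\ge\frac bN\min(\rho,1)^N$. Therefore
$$G_B\psi=P\psi+\Lambda(\psi)v_1,\qquad\Lambda(\psi)\ge\frac b{N|B|}\int_B\psi.\tag{2.6}$$
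In particular, $G_B$ preserves $\mathcal K$. By (2.2), for $0\le\alpha<\lambda(B)$,
$$G_B^\alpha\psi-\Lambda(\psi)v_1\quad\text{and}\quad G_B^\alpha1-v_1\quad\text{are radially decreasing.}\tag{2.7}$$

## 3. Comparison with the ball of equal torsion

Let $\Omega$ and $\alpha$ be as in Theorem 2. Positive constants $c,C$ depend only on $N,s,\alpha$, and from §6 on also on $q$. Put
$$w=G^\alpha_\Omega1,\qquad\bar w=G_B^\alpha1,\qquad e_0=\bar w-w,\qquad e_*=\bar w-w^*,\qquad m(\rho)=\int_{B_\rho}e_* .$$

**Proposition 3.1.** *Assume only $Q_\alpha(\Omega)\le Q_\alpha(B)$, in place of equality. Then $m\ge0$. Moreover, for bounded $f\ge0$ with bounded support,*
$$\int_{B_\rho}\big(G_B^\alpha f^*-(G_\Omega^\alpha f)^*\big)\ge\Lambda(f^*)\,m(\rho)\qquad(\rho>0).\tag{3.1}$$

*Proof.* Let $g=1$, or $g=1_E$ with $|E|=|B_\rho|$. Put $u=G^\alpha_\Omega g$, $\bar u=G^\alpha_Bg^*$ and $e=\bar u-u^*$. Lemma 2.2, and Lemma 2.1(a) applied in $B_r$, give respectively
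$$\begin{aligned}\mathcal E(\zeta,e)&\ge\alpha\int\zeta e&&\text{for radially decreasing }\zeta\in H_0^s(B),\\ \mathcal E(v_r,e)&\ge\int e&&\text{for }r\ge1.\end{aligned}\tag{3.2}$$
By (2.5), $\int\psi e\ge\alpha\int(P\psi)e+\Lambda(\psi)\int e$ for $\psi\in\mathcal K$. If $\int e\ge0$, iteration yields
$$\int\psi e\ge\alpha^n\int(P^n\psi)e+\Lambda(\psi)\int e .$$
By (2.6), $0\le P^n\psi\le G_B^n\psi$. Since $\alpha<\lambda(B)$, it follows that $\alpha^n\|P^n\psi\|_2\to0$. Thus
$$\int e\ge0\quad\Longrightarrow\quad\int\psi e\ge\Lambda(\psi)\int e\quad\text{for all }\psi\in\mathcal K.\tag{3.3}$$

For $g=1$ we have $\int e=Q_\alpha(B)-Q_\alpha(\Omega)\ge0$, so (3.3) gives $m\ge0$.

For $g=1_E$, symmetry gives $\int e=\int_{B_\rho}\bar w-\int_Ew\ge m(\rho)\ge0$. Apply (3.3) with $\psi=f^*$:
$$\int_EG_\Omega^\alpha f=\int fu\le\int f^*u^*\le\int f^*\bar u-\Lambda(f^*)m(\rho)=\int_{B_\rho}G_B^\alpha f^*-\Lambda(f^*)m(\rho).$$
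Taking the supremum over $E$ proves (3.1). ∎

We return to the assumption $Q_\alpha(\Omega)=Q_\alpha(B)$. It implies
$$T(\Omega)\ge T(B).\tag{3.4}$$
Indeed, suppose $T(\Omega)<T(B)$. Then Proposition 3.1 applies with both parameters $0$ and $\alpha$. With (LC), it gives
$$\int v_\Omega w\le\int v_\Omega^*w^*\le\int v_1w^*\le\int v_1\bar w .$$
Since $Q_\alpha(\Omega)=T(\Omega)+\alpha\int v_\Omega w$, and likewise for $B$, we get $Q_\alpha(\Omega)<Q_\alpha(B)$. This is a contradiction.

We also need a mean value inequality with a regular kernel.

**Lemma 3.2.** *There are a constant $c_0$ and a radially decreasing $K\in L^1\cap C^2$, both depending only on $N,s,\alpha$, such that*
$$w\le K*w+c_0\ \text{ a.e. in }\mathbb R^N,\qquad\bar w=K*\bar w+c_0\ \text{ a.e. in }B_{1/2}.$$
*The derivatives of $K$ of order at most two are bounded, and $K(0)>K(\frac12)$. In particular, the radially decreasing function $\bar w$ is bounded.*

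*Proof.* Green's representation formula at the centre of $B_t$ (for $s<1$, see [7]) reads
$$\varphi(0)=\int\varphi(ty)\,\mu(dy)+\int g_t\,(-\Delta)^s\varphi,\qquad\varphi\in C_c^\infty(\mathbb R^N).$$
Here $\mu$ is a rotation-invariant probability measure on $\{|y|\ge1\}$. It is uniform on $\partial B$ if $s=1$, and has density $C(|y|^2-1)^{-s}|y|^{-N}$ if $s<1$. The Green function
$$g_t(y)=C\int_0^{(t^2-|y|^2)_+}z^{s-1}(z+|y|^2)^{-N/2}\,dz$$
is radially decreasing and has integral $\kappa t^{2s}$.

Fix an integer $n$ with $2sn>N+2$, so that $n\ge2$. Fix a smooth radially decreasing probability density $\chi$ supported in $B_{1/(2n)}$. Put $t=|x|$ in Green's formula and average against $\chi(x)\,dx$. The vectors $|x|y$ and $|y|x$ have the same law under $\chi\otimes\mu$. Hence $\varphi=k*\varphi+H*(-\Delta)^s\varphi$, where
$$k(x)=\int|y|^{-N}\chi(x/|y|)\,\mu(dy),\qquad H=\int g_{|x|}\,\chi(x)\,dx .$$
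Equivalently, $1-\hat k=|\xi|^{2s}\hat H$.

Both $k$ and $H$ are radially decreasing and integrable, and $H$ is supported in $B_{1/(2n)}$. The kernel $k$ is smooth with bounded derivatives. Since $\mu(\{|y|<2\})>0$, we have $k(0)>k(\frac12)$.

For $0\le\varphi\in C_c^\infty$, Lemma 2.1(a) gives
$$\int(w-k*w)\varphi=\mathcal E(w,H*\varphi)\le\int(1+\alpha w)(H*\varphi).$$
Thus $w\le k*w+\alpha H*w+\|H\|_1$. For $\bar w$, the same computation gives equality in $B_{1-1/(2n)}$.

Substitute this relation $n-1$ times into its own term $\alpha H*w$. This gives the two asserted relations, with
$$K=k+\sum_{j=1}^{n-1}(\alpha H)^{*j}*k+(\alpha H)^{*n}.$$
Finally, $|\hat H|\le\min\{\|H\|_1,2|\xi|^{-2s}\}$. By the choice of $n$, the function $H^{*n}$ has bounded continuous derivatives up to order two. ∎

## 4. A linear functional that controls the asymmetry

For $e\in H^s$ define
$$\mathcal D(e)=\int_0^1\mathcal E(v_r,e)\,r\,dr+\int_1^\infty\mathcal E(v_r,e)\,r^{-N-1}\,dr .$$
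The integrals converge by Lemma 2.3. We will also use
$$Z_\rho:=\int_0^\rho v_r\,r\,dr=\frac\kappa{2(s+1)}(\rho^2-|x|^2)_+^{s+1}.$$

Call $e$ *admissible* if $\mathcal E(\zeta,e)\ge0$ for all radially decreasing $\zeta\in H_0^s(B)$, and $\mathcal E(v_r,e)\ge0$ for all $r\ge1$. For admissible $e$, both integrands in $\mathcal D(e)$ are nonnegative.

**Lemma 4.1.** *If $e$ is admissible, then*
$$\int_{B_\rho}e\ge bs\,\rho^N(1-\rho^2)_+^s\,\mathcal D(e)\qquad(\rho>0),\tag{4.1}$$
$$\int_0^1\rho\Big(\int_{B_\rho}e\Big)d\rho\le C\,\mathcal D(e).\tag{4.2}$$

*Proof.* For $\rho\ge1$, (4.1) follows directly from (2.4). Let $\rho<1$.

The function $\rho^{2s}Z_1-Z_\rho$ is radially decreasing. Indeed, it vanishes outside $B$, and its derivative in $y=|x|^2$ is
$$-\tfrac\kappa2\big[(\rho^2-\rho^2y)_+^s-(\rho^2-y)_+^s\big]\le0 .$$
Admissibility therefore gives
$$\int_\rho^1\mathcal E(v_r,e)\,r\,dr=\mathcal E(Z_1-Z_\rho,e)\ge(1-\rho^{2s})\,\mathcal E(Z_1,e)\ge s(1-\rho^2)\,\mathcal E(Z_1,e).$$
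We have $\Pi(\rho,r)\ge b\rho^N(1-\rho^2)^{s-1}r$ for $\rho<r\le1$, and $\Pi(\rho,r)\ge b\rho^Nr^{-N-1}$ for $r\ge1$. Inserting these bounds into (2.4) proves (4.1).

Estimate (4.2) follows from (2.4) and
$$\int_0^1\rho\,\Pi(\rho,r)\,d\rho=br\int_0^{\min(1,1/r)}\theta^{N+1}(1-\theta^2)^{s-1}d\theta\le C\min(r,r^{-N-1}).\qquad∎$$

**Lemma 4.2.** *Both $e_*$ and $e_0$ are admissible. With $U=\Omega\cap B$ and $\tau=T(B)-T(U)$,*
$$\tau^2\le C\,\mathcal D(e_0),\qquad\|e_0\|_1+\big(T(\Omega)-T(U)\big)+\mathcal A(\Omega)\le C\tau.\tag{4.3}$$

*Proof.* Let $\zeta\in H^s_0(B)$ be radially decreasing. The Hardy–Littlewood inequality, $m\ge0$ and (LC) give
$$\int\zeta e_0\ge\int\zeta e_*\ge0 .$$
The inequalities (3.2) hold for $e_*$. They also hold for $e_0$, by Lemma 2.1(a). Since $\int e_0=\int e_*=0$, both functions are admissible.

Let $r\le1$. Since $w=v_\Omega+\alpha G_\Omega w$, Lemma 2.1 gives
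$$\mathcal E(v_r,w)\le T(\Omega\cap B_r)+\alpha\int v_rw .$$
On the other hand, $\mathcal E(v_r,\bar w)=T(B_r)+\alpha\int v_r\bar w$. With $L=(N+2)T(B)$, we obtain
$$\mathcal E(v_r,e_0)\ge r^{N+2s}T(B)-T(U)\ge\tau-L(1-r).$$
Integrate over $1-\tau/L<r<1$, where $r\ge\frac23$. This gives $\mathcal D(e_0)\ge\tau^2/(3L)$.

Next let $w'=G_U^\alpha1$, so that $w'\le w\wedge\bar w$. By the symmetry of $G_U$,
$$\int(w-w')=\int(\bar w-w')=\int(1+\alpha w')\,(G_B-G_U)(1+\alpha\bar w)\le\|1+\alpha\bar w\|_\infty^2\,\tau .$$
Hence $\|e_0\|_1\le C\tau$. By (2.2), $v_\Omega-v_U\le w-w'$, so $T(\Omega)-T(U)\le C\tau$.

By (3.4), the centred ball with torsion $T(\Omega)$ contains $B$. Thus $\mathcal A(\Omega)\le(T(\Omega)-T(U))/T(B)\le C\tau$. ∎

## 5. The main estimate

The number $\mathcal D_*:=\mathcal D(e_*)$ does not change when $\Omega$ is translated.

**Proposition 5.1.** *After a translation of $\Omega$,*
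$$\mathcal D(e_0)\le C\,\mathcal D_* .$$
*Consequently, $\mathcal A(\Omega)^2\le C\,\mathcal D_*$.*

*Proof.* Let $K$ be as in Lemma 3.2, and put $W=K*w$ and $\bar W=K*\bar w$. The function $W$ is nonnegative, of class $C^2$, and vanishes at infinity. **Translate $\Omega$ so that $W$ attains its maximum at the origin.**

Let $0<\rho\le\frac14$. By Lemma 3.2,
$$m(\rho)\ge\int_{B_\rho}\bar W-\sup_{|F|=|B_\rho|}\int_FW=I_1-I_2,\tag{5.1}$$
where
$$I_1=\int(K*1_{B_\rho})\,e_0,\qquad I_2=\sup_{|F|=|B_\rho|}\int_FW-\int_{B_\rho}W .$$

*Lower bound for $I_1$.* Fix $r_1\in(0,\frac12)$ with $K(r_1)>K(\frac12)$. The function $\psi=K*1_{B_\rho}/|B_\rho|$ is radially decreasing, and $\|\psi-K\|_\infty\le C\rho$. So $\psi(r_1)-\psi(\frac12)\ge c$ for all $\rho$ below a threshold depending only on $N,s,\alpha$. For these $\rho$, (LC) and (4.1) give
$$I_1\ge c\,\rho^N\,\mathcal D(e_0).\tag{5.2}$$

*Upper bound for $I_2$.* Put $\eta=\|e_0\|_1$. We claim that
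$$I_2\le C\eta^2\rho^{N+2}.\tag{5.3}$$
The argument is a quantitative bathtub principle, in the spirit of [9].

Let $d(x)=\min(|x|,\frac12)$ and $h=W-\bar W=-K*e_0$. Then $\|h\|_\infty+\|D^2h\|_\infty\le C\eta$. Also $\nabla h(0)=0$, because both $W$ and $\bar W$ are maximal at $0$. Hence
$$|h(x)-h(0)|\le\kappa s\,\varepsilon\,d(x)^2\quad\text{on }\mathbb R^N,\qquad\text{where }\varepsilon=C\eta .$$

The function $\bar W$ is radially decreasing. By Lemma 3.2 and (2.7), $\bar W-v_1$ is nonincreasing in $|x|$ on $\overline B_{1/2}$. The derivative of $v_1$ with respect to $|x|^2$ is at most $-\kappa s$ in $B$. Therefore
$$|\bar W(x)-\bar W(\rho)|\ge\kappa s\,|d(x)^2-\rho^2|\quad\text{on }\mathbb R^N .$$

For $|F|=|B_\rho|$, these two bounds give
$$\begin{aligned}\int_FW-\int_{B_\rho}W&=\int(1_F-1_{B_\rho})\big(\bar W-\bar W(\rho)+h-h(0)\big)\\&\le\int_{F\triangle B_\rho}\big(|h-h(0)|-|\bar W-\bar W(\rho)|\big)\\&\le\kappa s\int\big(\varepsilon d^2-|d^2-\rho^2|\big)_+ .\end{aligned}$$

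Suppose $\varepsilon\le\frac12$. The last integrand vanishes unless
$$\frac{\rho^2}{1+\varepsilon}<d^2<\frac{\rho^2}{1-\varepsilon}.$$
The upper bound is at most $\frac18$, so $d=|x|$ on this set. The set is thus an annulus of measure at most $C\varepsilon\rho^N$. On it, the integrand is at most $2\varepsilon\rho^2$. This proves (5.3) in this case.

Suppose $\varepsilon>\frac12$, so that $\eta\ge c$. Since $\nabla W(0)=0$ and $\|D^2W\|_\infty\le C\|w\|_1=CQ_\alpha(B)$, we have
$$I_2\le\int_{B_\rho}(W(0)-W)\le C\rho^{N+2}.$$
So (5.3) holds again.

*Conclusion.* By (4.3), $\eta^2\le C\mathcal D(e_0)$. Combining this with (5.1)–(5.3) gives, for small $\rho$,
$$m(\rho)\ge(c-C\rho^2)\,\rho^N\,\mathcal D(e_0).$$
Thus $m(\rho)\ge\frac c2\rho^N\mathcal D(e_0)$ for $\rho\le\rho_0(N,s,\alpha)$. Since $m\ge0$ everywhere, (4.2) applied to $e_*$ gives $\mathcal D(e_0)\le C\mathcal D_*$. The bound on $\mathcal A(\Omega)$ follows from (4.3). ∎

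We keep this translation from now on.

## 6. Proofs of the theorems

**Proof of Theorem 2(a).** For bounded $f\geq0$ with bounded support, (3.1), (2.6) and (4.1) give
$$\int_{B_\rho}\big(G_B^\alpha f^*-(G_\Omega^\alpha f)^*\big)\ge c\,\mathcal D_*\,\rho^N(1-\rho^2)^s_+\int_Bf^*.\tag{6.1}$$
Now apply Proposition 5.1. General $f$ follow by monotone approximation. ∎

**Proof of the inequality in Theorem 2(b), and of Theorem 1(a).** Write $\mathcal E_\alpha=\mathcal E-\alpha\|\cdot\|_2^2$ and $M=1/S_q^\alpha(B)$. Let $\varphi\in C_c^\infty(\Omega)$ satisfy $\|\varphi\|_q=1$. Put
$$f=|\varphi|^{q-1},\qquad u=G_\Omega^\alpha f,\qquad\bar u=G_B^\alpha f^*.$$
Then $\|f\|_{q'}=1$. We claim that
$$\|u\|_q\le M(1-c\,\mathcal D_*).\tag{6.2}$$
By (4.1), $\mathcal D_*\le Cm(\frac12)\le C$. So, taking $c$ small, we may assume $\|u\|_q\ge M/2$.

We have
$$M^{-1}\|\bar u\|_q^2\le\mathcal E_\alpha(\bar u)=\int f^*\bar u\le\|\bar u\|_q .$$
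Hence $\|\bar u\|_q\le M$ and $\mathcal E_\alpha(\bar u)\le M$. Next,
$$\|\bar u\|_q^q-\|u\|_q^q=\int\psi\,(\bar u-u^*),\qquad\psi=q\int_0^1\big(t\bar u+(1-t)u^*\big)^{q-1}dt.\tag{6.3}$$
The function $\psi$ is radially decreasing. By (6.1) and (LC), $\|u\|_q\le\|\bar u\|_q$.

Fix $p\in(q,2^*_s)$. The energy bound gives $\|\bar u\|_p\le C$. Since $\|\bar u\|_q\ge M/2$, interpolation between $L^1$ and $L^p$ gives $\|\bar u\|_1\ge c$. But $\|\bar u\|_1=\int f^*\bar w\le C\int_Bf^*$. Therefore
$$\int_Bf^*\ge c .$$

By (2.6) and (2.7), it follows that $\bar u(\frac14)-\bar u(\frac12)\ge c$. The $L^q$ bounds and monotonicity give $\bar u(\frac14)\le C$ and $u^*(\frac14)\le C$. So, for $t\ge\frac12$, the values of $t\bar u+(1-t)u^*$ at the radii $\frac14$ and $\frac12$ lie in $[0,C]$ and differ by at least $c/2$. Since $q>1$, we conclude that $\psi(\frac14)-\psi(\frac12)\ge c$.

Now (6.1), (6.3) and (LC) yield $\|u\|_q^q\le M^q-c\mathcal D_*$. This proves (6.2).

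Finally, the Cauchy–Schwarz inequality for $\mathcal E_\alpha$ gives
$$1=\Big(\int f|\varphi|\Big)^2\le\mathcal E_\alpha(|\varphi|)\int fu\le\mathcal E_\alpha(\varphi)\,M(1-c\mathcal D_*).$$
Taking the infimum over $\varphi$, we obtain
$$S_q^\alpha(\Omega)\ge(1+c\,\mathcal D_*)\,S^\alpha_q(B).\tag{6.4}$$
Proposition 5.1 completes the proof. ∎

**Proof of the equality cases.** Suppose $S_q^\alpha(\Omega)=S_q^\alpha(B)$. Then $\mathcal D_*=0$ by (6.4). Proposition 5.1 and (4.3) give $T(\Omega)=T(U)=T(B)$, where $U=\Omega\cap B$. Hence $v_\Omega=v_U=v_1$.

Comparison with small balls shows that $v_\Omega>0$ a.e. in $\Omega$. So $|\Omega\setminus B|=0$, and $\Omega\subset B$ because $\Omega$ is open.

By (2.3), $G_Bf=G_\Omega f$ for all bounded $f$. The functions $G_Bf$ are dense in $H_0^s(B)$, since only $0$ is $\mathcal E$-orthogonal to all of them. Thus $H_0^s(\Omega)=H_0^s(B)$. The converse is immediate. ∎

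**Proof of Theorem 1(c).** Let $s=1$ and $\alpha=0$, and scale so that $B=B_1$. Put $z=v_1-v_U$. By (2.3),
$$\|G_\Omega-G_B\|_{L^\infty\to L^2}\le2\|z\|_2+\|e_0\|_2 .$$
By Proposition 5.1 and (6.4), it suffices to bound $\|e_0\|_2^2$ and $\|z\|_2^2$ by $C\mathcal D(e_0)$.

Since $m\ge0$, (LC) with $\psi=v_1+v_\Omega^*$ gives $\|v_\Omega\|_2\le\|v_1\|_2$. Hence, by (4.2),
$$\|e_0\|_2^2\le2\int v_1e_0=4\kappa\int_0^1\rho\Big(\int_{B_\rho}e_0\Big)d\rho\le C\mathcal D(e_0).$$

As $z$ is bounded, $z^2\in H^1_0(B)$. Therefore
$$\mathcal E(v_1z,z)=\int v_1|\nabla z|^2+\tfrac12\mathcal E(v_1,z^2)\ge\tfrac12\|z\|_2^2 .$$
The function $v_1v_U$ lies in $H_0^1(U)$, so it is $\mathcal E$-orthogonal to $z$. Write $z=e_0+(v_\Omega-v_U)$, and use Lemma 2.1(b) and $v_1^2=4\kappa Z_1$. This gives
$$\mathcal E(v_1z,z)=\mathcal E(v_1^2,z)\le\mathcal E(v_1^2,e_0)\le4\kappa\,\mathcal D(e_0).\qquad∎$$

**Proof of Theorem 1(d).** For small $t>0$, let $\Omega_t=A_tB$ with $A_t=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$. For radial $\varphi$,
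$$\mathcal E(\varphi\circ A_t^{-1})=a(t)\,\mathcal E(\varphi),$$
where $a(t)$ is the mean of $|A_t^{-1}\theta|^{2s}$ over the unit sphere. The function $a$ is smooth and even, so $a(t)=1+O(t^2)$.

By Pólya–Szegő, $S_p(B)$ is an infimum over radial functions, and
$$S_p(B)\le S_p(\Omega_t)\le a(t)S_p(B)\qquad(p=1,q).$$
Thus the ball with torsion $T(\Omega_t)$ has radius $R_t\in[1-Ct^2,1]$, and $\delta_q\le Ct^2$.

By the Brunn–Minkowski inequality, two centrally symmetric convex bodies overlap most when they are concentric. So, for every $x$,
$$|(B_{R_t}+x)\setminus\Omega_t|\ge|B\setminus\Omega_t|-Ct^2\ge ct .$$
By (1.2), $\mathcal A(\Omega_t)\ge ct$.

For $s=1$, we have $v_{\Omega_t}(y)=c_t(1-|A_t^{-1}y|^2)_+$ with $c_t\to\kappa$. Its $L^2$ distance from $v_{B_{R_t}+x}$ is at least $c$ if $|x|\ge\frac14$. If $|x|<\frac14$, both functions are quadratic polynomials on $B_{1/2}$, and their Hessians differ by at least $ct$. Hence $\mathcal R(\Omega_t)\ge ct$. ∎

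## 7. The fixed-volume inequalities

The following corollary recovers the sharp Faber–Krahn and Saint-Venant inequalities of [6, 11, 12].

**Corollary 3.** *Let $\Omega$ be open with $|\Omega|=|B_R|$, and let $1\le q<2_s^*$. Then*
$$\frac{S_q(\Omega)}{S_q(B_R)}-1\ge c(N,s,q)\,\inf_x\Big(\frac{|\Omega\triangle(B_R+x)|}{|\Omega|}\Big)^2.$$

*Proof.* Scale so that $T(\Omega)=T(B)$, and take $\alpha=0$. Then $R\ge1$. Put $\beta=2s-N+2N/q>0$. By Theorem 1, or trivially if $q=1$,
$$S_q(\Omega)\ge S_q(B)=R^\beta S_q(B_R).$$
It therefore suffices to prove $|\Omega\triangle B_R|^2\le C(R-1)$ when $R\le2$.

By Lemma 2.2, $\ell(\zeta):=\int\zeta-\mathcal E(\zeta,v_\Omega^*)$ is nonnegative for radially decreasing $\zeta\in H^s\cap L^1$. Differentiating in $|x|^2$ shows that $\frac2sv_R-Z_1$ is radially decreasing. Since $v_\Omega^*\in H_0^s(B_R)$,
$$\mathcal E(Z_1,e_*)=\ell(Z_1)\le\tfrac2s\,\ell(v_R)=\tfrac2s\big(T(B_R)-T(B)\big).$$
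For $r\ge R$ we have $\mathcal E(v_r,e_*)=\int e_*=0$. For $1\le r\le R$ we have $\mathcal E(v_r,e_*)\le C$, by Cauchy–Schwarz and Pólya–Szegő. Thus $\mathcal D_*\le C(R-1)$.

By (1.2), (4.3) and Proposition 5.1,
$$|\Omega\triangle B_R|\le2|B\setminus\Omega|+2|B_R\setminus B|\le C\sqrt{R-1}.\qquad∎$$
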